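\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Sn{\mathbb{S}^{n-1}}
\DeclareMathOperator{\diag}{diag}
\newcommand\upe{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\veu{\mathbf{u}}
\newcommand\vev{\mathbf{v}}
\newcommand\vew{\mathbf{w}}
\newcommand\ver{\mathbf{r}}
\newcommand\vef{\mathbf{f}}
\newcommand\veh{\mathbf{h}}
\newcommand\veb{\mathbf{b}}
\newcommand\veL{\mathbf{L}}
\newcommand\vez{\mathbf{0}}
\newcommand\vphi{\bm{\phi}}
\newcommand\vpsi{\bm{\psi}}
\newcommand\vvar{\bm{\varphi}}
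\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cK{\mathcal{K}}
\newcommand\cT{\mathcal{T}}
\newcommand\cN{\mathcal{N}}
\newcommand\assR{\textup{(}$\mathsf{R}$\textup{)}}

\title[Pulled and pushed waves of non-cooperative monostable systems]{Pulled and pushed traveling wave solutions of non-cooperative monostable systems in space-time periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reaction--diffusion systems describing the invasion of an empty or occupied habitat often satisfy neither the comparison principle nor a Fisher--KPP inequality. The general existence theorems for monostable traveling waves require one or the other, and this paper removes both. For space-time periodic systems of any size with an invariant box, we prove in each spatial direction that: steep initial data have a finite maximal spreading speed, which is either the linear speed or the speed of a pushed entire solution; every larger speed is the speed of a pulsating traveling wave; if the medium does not depend on time and the linear speed is positive, pulsating waves exist for a closed half-line of speeds, whose endpoint is either the linear speed or the speed of a pushed wave. An example shows that the set of all wave speeds need not be an interval.
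\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
We study the invasion fronts of systems of the form
\begin{equation}\label{sys}\tag{S}
\begin{dcases}
\diag(\cP)\vev=\veL(t,x,\veu)\vev,\\
\diag(\cP')\vew=\vef(t,x,\veu),
\end{dcases}
\qquad (t,x)\in\R\times\R^n.
\end{equation}
The unknown $\veu=(\vev,\vew)$ consists of an \emph{invader} $\vev\in\R^N$, $N\geq1$, and of \emph{residents} $\vew\in\R^{N'}$, $N'\geq0$. The case $N'=0$ is the invasion of open space. Each operator of the families $\cP=(\cP_i)$ and $\cP'=(\cP_i')$ has the form $\partial_t-\nabla\cdot(A\nabla)+q\cdot\nabla$, with its own coefficients $A(t,x)$ and $q(t,x)$. All data are $1$-periodic in $t$ and in each coordinate of $x$. We make the following assumptions throughout.

\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item\label{A1} For some $\delta\in(0,1)$, the matrices $A$ are symmetric, uniformly elliptic and of class $\mathcal C^{\delta/2,1+\delta}$, and the vectors $q$ are of class $\mathcal C^{\delta/2,\delta}$. The maps $\veL$, $\vef$ and their derivatives in $\veu$ up to order two are continuous, and of class $\mathcal C^{\delta/2,\delta}$ in $(t,x)$ locally uniformly in $\veu$.
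\item\label{A2} There is an \emph{invariant box} $\cK=[\vez,\veb]\times[\mathbf a',\veb']$ with $\veb\gg\vez$: the $i$-th component of the reaction term is nonnegative on the face of $\cK$ where $u_i$ is minimal, and nonpositive on the face where $u_i$ is maximal.
\item\label{A3} The functions $\underline l_{ij}(t,x)=\min_{\veu\in\cK}l_{ij}(t,x,\veu)$ are nonnegative for $i\neq j$, and the matrix $(\max\underline l_{ij})$ is irreducible. This is void if $N=1$.
\item\label{A4} There is a periodic solution $\veu^\circ=(\vez,\vew^\circ)$, valued in $\cK$, which is \emph{stable for the residents and unstable for the invader}. Precisely, let
\[
\cQ=\diag(\cP)-\veL(t,x,\veu^\circ),\qquad \cQ'=\diag(\cP')-\mathrm D_{\vew}\vef(t,x,\veu^\circ).
\]
The periodic principal eigenvalue of $\cQ$ is negative, and the evolution operator of $\cQ'$ decays exponentially in $\mathcal L^\infty(\R^n)$.
\end{enumerate}
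No monotonicity in $\veu$ is imposed on $\veL$ or $\vef$, and $\veL(t,x,\veu)$ may exceed $\veL(t,x,\veu^\circ)$.

\subsection{Organization of the paper}
Section 1 continues with the background, the definitions and the results. Section 2 gathers tools. The three theorems are proved in Sections 3, 4 and 5, and the example is constructed in Section 6.

\subsection{State of the art}
For scalar homogeneous monostable equations, the picture is classical \cite{HR,AW}. The speeds of traveling waves form a closed half-line, whose endpoint is the spreading speed of steep data. This endpoint is either the speed predicted by the linearization or the speed of a wave with fast decay. The two cases are called \emph{pulled} and \emph{pushed} \cite{Stokes}. Extensions to systems and periodic media have followed two routes.

The first route keeps the comparison principle. It gives a half-line of speeds for scalar periodic equations \cite{BH} and for monotone systems \cite{VVV,Weinberger,LZ,FYZ,DLS}. The fast decay of pushed fronts of monotone systems is studied in \cite{WXZ}.

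The second route keeps an inequality of KPP type, such as $\veL(t,x,\veu)\leq\veL(t,x,\veu^\circ)$. The linearized system then provides sub- and super-solutions, and the Schauder theorem provides waves \cite{G18,AG,GrM,DDG}. The closest work to ours is that of Girardin and Nadin \cite{GN}. They treat $N'=0$ and $\veL(t,x,\veu)=\veL(t,x)-\diag(\mathbf B(t,x)\veu)$, with $\mathbf B$ positive, in space-time periodic media, and they construct pulsating waves for rational directions and speeds. By design, this route reaches only pulled invasions.

Without either structure, the existence results known to us concern particular models, gradient systems \cite{LMN}, or large speeds in homogeneous media, where one perturbs an orbit of the kinetics \cite{FHW}. The selection theory of \cite{AS} needs no comparison principle, but it assumes that a critical front exists; see also the review \cite{AHS}. We know of no general theorem on the half-line of speeds or on the nature of its endpoint, even for constant coefficients.

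\subsection{Motivations}
Here are three families of models that satisfy \ref{A1}--\ref{A3} and in general escape both routes. The invasion condition is then \ref{A4}.

The first is the Lotka--Volterra competition system
\[
\cP_iu_i=u_i\Big(r_i(t,x)-\sum_ja_{ij}(t,x)u_j\Big),\qquad a_{ij}>0,
\]
in which one species invades a stable community formed by the others. It is not monotone when there are at least three species, and the linear prediction of the speed already fails for two \cite{HH}.

The second is the structured population of \cite{GN} with a weak Allee effect:
\[
\veL(t,x,\veu)=\veL(t,x)+(a(t,x)U-U^2)\mathbf I,\qquad U=\sum_iu_i,\quad a>0.
\]

The third is the epidemic model
\[
\cP I=(a(I)S-m)I,\qquad \cP'S=s(t,x)-S-a(I)SI,
\]
where $m,s>0$ and the transmission rate $a\geq0$ vanishes at infinity but need not be maximal at $I=0$.

\subsection{Normalization}
From now on $\vew$ denotes the deviation from $\vew^\circ$, so that the uninvaded state is $\vez$ and $\vef(t,x,\vez)=\vez$. A function $\veu$ is \emph{admissible} if $\veu+\veu^\circ$ takes its values in $\cK$. By \ref{A2} and the scalar maximum principle, continuous admissible data generate unique global admissible solutions.

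Some conclusions are stronger under the following condition, which is assumed only where stated.
\begin{enumerate}
\item[\assR] The only admissible entire solution with $\vev\equiv\vez$ is $\vez$.
\end{enumerate}
It holds when $N'=0$ and in the epidemic model.

\subsection{Entire solutions and invasions}
Given a direction of propagation $-e\in\Sn$ and a speed $c\in\R$, we always write
\[
z=x\cdot e+ct.
\]

\begin{defi}
An admissible entire solution $\veu\not\equiv\vez$ is a \emph{wave} in direction $-e$ with speed $c$ if $\veu\to\vez$ uniformly as $z\to-\infty$. It is \emph{invasive} if $\vev\gg\vez$ everywhere. It is \emph{persistent} if, in addition, all components of $\vev$ are bounded below by a positive constant on some half-space $\{z\geq z_0\}$.
\end{defi}

For $N'=0$, persistent waves are the almost planar generalized transition waves of \cite{GN}.

We consider three groups $G$ of translations leaving the coefficients and $\veu^\circ$ invariant: $G=\Z^{1+n}$ in general, $G=\R\times\Z^n$ in a \emph{time-independent} medium, and $G=\R^{1+n}$ in a \emph{homogeneous} medium.

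\begin{defi}
A wave is \emph{$G$-pulsating} if $\veu(t+m,x+k)=\veu(t,x)$ for all $(m,k)\in G$ such that $cm+k\cdot e=0$.
\end{defi}

Equivalently, $\veu(t,x)=\mathbf p(z,t,x)$ with a profile $\mathbf p$ that is $G$-periodic in $(t,x)$. The three groups give, respectively, the form of solution considered in \cite{GN}, that of the pulsating fronts of \cite{BH} when $c\neq0$, and classical planar traveling waves.

\subsection{The linear part and the nonlinear part}
For $p\in\R^n$, let $\lambda_p\in\R$ and the periodic function $\vphi_p\gg\vez$ be defined by
\[
\cQ(\upe^{p\cdot x}\vphi_p)=\lambda_p\upe^{p\cdot x}\vphi_p,\qquad\max|\vphi_p|=1.
\]
By \ref{A4}, $\lambda_0<0$. The \emph{linear speed} is
\[
c_e^\star=\min_{\mu>0}\frac{-\lambda_{\mu e}}{\mu},
\]
and the minimum is attained at a unique $\mu_e^\star$. For $c>c_e^\star$,
\[
I_{e,c}=\{\mu>0\ |\ \lambda_{\mu e}+c\mu>0\}=(\mu^\wedge_{e,c},\mu^\vee_{e,c})\ni\mu^\star_e.
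\]
These facts are recalled in Proposition \ref{prop:spectral}. As for the nonlinear part, admissible values of $\veu$ satisfy
\begin{equation}\label{eq:nonlinear}
\begin{aligned}
|(\veL(t,x,\veu)-\veL(t,x,\vez))\vev|&\leq C|\veu||\vev|,\\
|\vef(t,x,\veu)-\mathrm D_{\vew}\vef(t,x,\vez)\vew|&\leq C(|\vev|+|\vew|^2).
\end{aligned}
\end{equation}

\subsection{Notations}
Inequalities between vectors are componentwise, and $\gg$ means that all of them are strict. The norm $|\cdot|$ is the maximum norm on the state space and the Euclidean norm on $\R^n$. For a function of $x$ we set $\|\vvar\|_p=\sup_x\upe^{-p\cdot x}|\vvar(x)|$, and we use the same symbol for the operator norm. The evolution operators of $\cQ$ and $\cQ'$ are $S(t,s)$ and $S'(t,s)$. The constant $C$ may change from line to line.

\subsection{Main results}
Fix $e\in\Sn$. For $M,\eps>0$, let $\mathcal D_{M,\eps}$ be the set of continuous admissible data at $t=0$ such that $\|\vev\|_{\mu^\star_ee}\leq M$ and $\|\vew\|_{\eps e}\leq M$. These are the \emph{steep} data; they include all data that vanish on a half-space $\{x\cdot e\leq x_0\}$. The \emph{maximal spreading speed} $c_e^\sharp$ is the infimum of the speeds $c$ such that
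\begin{equation}\label{eq:confined}
\lim_{t\to+\infty}\ \sup_{\veu(0,\cdot)\in\mathcal D_{M,\eps}}\ \sup_{x\cdot e+ct\leq0}|\veu(t,x)|=0\quad\text{for all }M,\eps>0.
\end{equation}

\begin{defi}
Let $c>c_e^\star$. An admissible entire solution $\veu\not\equiv\vez$ is \emph{pushed at speed $c$} if, for some $C,\eps>0$,
\[
|\vev|\leq C\upe^{\mu^\star_ez},\qquad|\vew|\leq C\upe^{\eps z}\qquad\text{in }(-\infty,0]\times\R^n.
\]
A wave is \emph{pushed} if it is pushed at its own speed.
\end{defi}

Lemma \ref{lem:bootstrap} shows that $\mu_e^\star$ can then be replaced by any exponent below the fast rate $\mu^\vee_{e,c}$.

\begin{thm}\label{thm:spreading}
For every $e\in\Sn$, $c_e^\star\leq c_e^\sharp<+\infty$. For $c>c_e^\star$, there exists a solution pushed at speed $c$ if and only if $c\leq c_e^\sharp$.
\end{thm}

\begin{thm}\label{thm:waves}
Let $e\in\Sn$. No invasive wave has a speed $c<c_e^\star$.

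For every $c>c_e^\sharp$, there exists an invasive $\Z^{1+n}$-pulsating wave in direction $-e$ with speed $c$ such that, with $\nu=\mu^\wedge_{e,c}$ and some $C,\eps>0$,
\begin{equation}\label{eq:slow}
|\vev-\upe^{\nu z}\vphi_{\nu e}|\leq C\upe^{(\nu+\eps/3)z},\qquad|\vew|\leq C\upe^{\eps z}\qquad\text{in }\R\times\R^n.
\end{equation}
This wave does not converge uniformly to $\vez$ as $z\to+\infty$. Under \assR, it is persistent.
\end{thm}

\begin{thm}\label{thm:halfline}
Assume that the medium is time-independent or homogeneous, and let $G$ be the corresponding group. Let $e\in\Sn$ be such that $c_e^\star>0$. Then there exists $c_e^\flat\in[c_e^\star,c_e^\sharp]$ such that, in direction $-e$:
\begin{enumerate}
\item every $c>c_e^\flat$ is the speed of an invasive $G$-pulsating wave satisfying \eqref{eq:slow};
\item $c_e^\flat$ is the speed of a $G$-pulsating wave;
\item either $c_e^\flat=c_e^\star$, or the wave in \textup{(2)} can be chosen pushed.
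\end{enumerate}
Under \assR, all these waves are persistent.
\end{thm}

Combining the last two theorems gives a criterion for linear determinacy.

\begin{cor}
In the setting of Theorem \ref{thm:halfline}, assume \assR{} and that no $G$-pulsating wave in direction $-e$ is pushed. Then $c$ is the speed of a persistent $G$-pulsating wave if and only if $c\geq c_e^\star$.
\end{cor}

In general, $c_e^\flat$ cannot be replaced by the smallest wave speed.

\begin{prop}\label{prop:example}
There exists a homogeneous system satisfying \ref{A1}--\ref{A4} for which the set of speeds of invasive planar traveling waves is not an interval.
\end{prop}

\subsection{Comments}
The theorems say that pushed solutions are the only obstruction both to the linear prediction of the spreading speed and to the existence of waves above the linear speed. When $c_e^\flat>c_e^\star$ and \assR{} fails, the pushed wave may have $\vev\equiv\vez$. This possibility is natural, since a front between two resident states can outrun the invader.

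The speed $c_e^\sharp$ can be bounded explicitly. Assume \assR{} and $\veL(t,x,\veu)\leq\widehat\veL(t,x)$, with $\widehat\veL$ periodic and H\"older-continuous, and let $\widehat c_e^{\,\star}$ and $\widehat\mu_e^\star$ be the linear speed and exponent of $\widehat\veL$. If a solution is pushed at a speed $c>\widehat c_e^{\,\star}$, then $|\vev|\leq C\upe^{\widehat\mu^\star_ez}$ for $t\leq0$ by Lemma \ref{lem:bootstrap}. Comparison with the linear system of $\widehat\veL$, started at a time tending to $-\infty$, gives $\vev\equiv\vez$, a contradiction. Hence $c_e^\sharp\leq\widehat c_e^{\,\star}$. In particular $c_e^\sharp=c_e^\star$ for the KPP systems of \cite{GN}.

The condition $c_e^\star>0$ is no restriction in a homogeneous medium, since adding a common constant drift shifts all speeds.

Several questions are left open. In time-dependent media we do not construct a wave at the speed $c_e^\sharp$ itself, and we claim no regularity of the profile with respect to $z$. We do not address uniqueness or stability. Our fixed point argument also needs the invariant box, so it does not cover systems whose bounds come only from mass estimates.

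The proof uses no nonlinear super-solution. We measure the position of the front with exponential weights, as in \cite{Sattinger}. If the front gets far ahead of a prescribed slow tail, that tail becomes negligible and a limit of translates is a pushed solution. This is a blow-up argument in the spirit of \cite{GS}. In the absence of pushed solutions, the period map in the moving frame is therefore dissipative, and an asymptotic fixed point theorem \cite{Horn,HL} yields a wave. For Theorem \ref{thm:halfline}, we let the speed of the frame depend on the position of the front. The use of period maps in cylinders, followed by an approximation of irrational directions, is taken from \cite{DDG}. The use of Dirichlet eigenfunctions in moving balls is taken from \cite{BHN}.

\section{Preliminaries}

By interior parabolic estimates \cite{Lieberman}, every sequence of admissible solutions defined on time intervals exhausting $\R$ has a subsequence that converges locally uniformly to an admissible entire solution. We often apply this to translates by vectors of $\Z^{1+n}$, which we call \emph{integer translates}.

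\subsection{Linear estimates}
By \ref{A3}, the operator $\cQ$ is cooperative and fully coupled. The following facts are taken from \cite{GM} and \cite[Lemma 3.5]{G23}; see also \cite[Section 2]{GN}.

\begin{prop}\label{prop:spectral}
The pair $(\lambda_p,\vphi_p)$ exists, is unique and depends continuously on $p$, and $p\mapsto\lambda_p$ is concave. The minimum defining $c_e^\star$ is attained at a unique $\mu_e^\star>0$. For each $c>c_e^\star$, the equation $\lambda_{\mu e}+c\mu=0$ has two positive roots, one on each side of $\mu_e^\star$.

For any periodic, cooperative, fully coupled operator of this form, the time periodic Dirichlet principal eigenvalue in the ball $B_R$ converges to $\max_p\lambda_p$ as $R\to+\infty$.
\end{prop}

By uniqueness, $\vphi_p$ is $G$-invariant. By concavity and continuity, $\mu^\wedge_{e,c}$ depends continuously on $(e,c)$.

\begin{lem}\label{lem:linear}
Let $t\geq s$.
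\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|S(t,s)\|_p\leq C\upe^{-\lambda_p(t-s)}$, with $C$ locally uniform in $p$.
\item If a bounded zeroth order coupling is added to $\diag(\cP)$, $\diag(\cP')$ or $\diag(\cP,\cP')$, the evolution operator has norm at most $C\upe^{C(t-s)}$ for $\|\cdot\|_p$. Here $C$ depends on the coupling and on $p$ only through upper bounds for them.
\item There exist $\beta,\eps_0>0$ such that $\|S'(t,s)\|_p\leq C\upe^{-\beta(t-s)}$ whenever $|p|\leq\eps_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), compare with multiples of $\upe^{p\cdot x-\lambda_pt}\vphi_p$. For (b), conjugate by $\upe^{p\cdot x}$ and use the scalar maximum principle and Gr\"onwall's lemma.

For (c), let $k(x,y)$ be the kernel of $S'(t,s)$. The norm $\|S'(t,s)\|_p$ is comparable to $\sup_x\int|k(x,y)|\upe^{p\cdot(y-x)}\,\mathrm dy$. H\"older's inequality gives
\[
\|S'(t,s)\|_{\theta e}\leq C\|S'(t,s)\|_0^{1-\theta}\|S'(t,s)\|_e^\theta\qquad\text{for }\theta\in[0,1],\ e\in\Sn.
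\]
The conclusion follows for small $\theta$ from \ref{A4} and (b).
\end{proof}

\subsection{Positivity and instability}

\begin{lem}\label{lem:positivity}
If $\veu$ is an admissible solution on $[s,+\infty)$ and $\vev(s,\cdot)\not\equiv\vez$, then $\vev\gg\vez$ for $t>s+N$. An admissible entire solution has either $\vev\equiv\vez$ or $\vev\gg\vez$.
\end{lem}

\begin{proof}
Suppose $v_i(t_0,x_0)=0$ with $t_0>s+N$. The strong maximum principle gives $v_i\equiv0$ on $[s,t_0]$, hence $\underline l_{ij}v_j\equiv0$ there for all $j\neq i$. If $\underline l_{ij}\not\equiv0$, then $v_j$ vanishes somewhere at a time in $(t_0-1,t_0]$. Iterating and using \ref{A3}, we get $\vev(s,\cdot)\equiv\vez$. The second claim follows from the first and from uniqueness for the Cauchy problem.
\end{proof}

Let $\gamma(\omega)=\inf_p(p\cdot\omega-\lambda_p)$. We call $\omega\in\Q^n$ a \emph{growth velocity} if $\gamma(\omega)>0$.

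\begin{lem}\label{lem:tube}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $c<c_e^\star$, some growth velocity satisfies $\omega\cdot e+c<0$. If $c\geq c_e^\star$, every growth velocity satisfies $\omega\cdot e+c>0$.
\item For each growth velocity $\omega$, there exist $R>\sqrt n$, $\eta,\rho>0$ and a function $\vvar$ on the tube $\{|x-\omega t|\leq R\}$ with the following properties. It is periodic along the tube, positive inside and zero on the boundary, $|\vvar|\leq1$, and
\[
\diag(\cP)\vvar\leq\veL(t,x,\veu)\vvar-\rho\vvar\qquad\text{for all admissible values }|\veu|\leq\eta.
\]
\item Every admissible solution with $\vev\not\equiv\vez$ satisfies
\[
\limsup_{t\to+\infty}\max_{|x-\omega t|\leq R}|\veu(t,x)|\geq\eta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Proposition \ref{prop:spectral}, the convex function $-\lambda_p$ is superlinear along each ray, hence uniformly so by Dini's theorem. Thus $\gamma$ is finite and concave, hence continuous. Lagrange duality gives
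\[
\sup\{\gamma(\omega)\ |\ \omega\in\R^n,\ \omega\cdot e+c\leq0\}=\min_{\mu\geq0}(-\lambda_{\mu e}-c\mu),
\]
which is positive if $c<c_e^\star$. The first claim follows by continuity. The second follows from $\gamma(\omega)\leq\mu_e^\star(\omega\cdot e+c_e^\star)$.

(b) In the frame $x-\omega t$, the operator $\cQ$ is still periodic, and $\lambda_p$ becomes $\lambda_p-p\cdot\omega$, whose maximum is $-\gamma(\omega)<0$. By Proposition \ref{prop:spectral}, for large $R$ the Dirichlet principal eigenfunction $\vvar$ satisfies $\cQ\vvar=-2\rho\vvar$ with $\rho>0$. By the Hopf lemma, each $\varphi_i$ is comparable to $R-|x-\omega t|$. Therefore $|(\veL(t,x,\veu)-\veL(t,x,\vez))\vvar|\leq C\eta\min_i\varphi_i$, and it suffices to take $C\eta\leq\rho$.

(c) Otherwise $|\veu|\leq\eta$ in the tube for large times. By Lemma \ref{lem:positivity} and the comparison principle for the linear cooperative operator $\diag(\cP)-\veL(t,x,\veu(t,x))$, we get $\vev\geq\kappa\upe^{\rho t}\vvar$ for some $\kappa>0$ and large $t$. This contradicts the boundedness of $\vev$.
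\end{proof}

\begin{lem}\label{lem:small}
There exists $\eta_0>0$ such that $\vez$ is the only admissible entire solution with $|\veu|\leq\eta_0$.
\end{lem}

\begin{proof}
Fix a growth velocity. If $\eta_0<\eta$, Lemma \ref{lem:tube}(c) gives $\vev\equiv\vez$. Duhamel's formula from time $-\infty$, \eqref{eq:nonlinear} and Lemma \ref{lem:linear}(c) then give $\sup|\vew|\leq C\sup|\vew|^2$. Hence $\vew\equiv\vez$ if $C\eta_0<1$.
\end{proof}

\subsection{An asymptotic fixed point theorem}
We use Horn's theorem \cite{Horn}. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ relatively open in $S_2$. Let $F$ be continuous on $S_2$. If $F^j(S_1)\subset S_2$ for all $j$, and $F^j(S_1)\subset S_0$ for all large $j$, then $F$ has a fixed point.

The following consequence is a version of the theorem of Hale and Lopes \cite{HL}. We denote by $\alpha$ the Kuratowski measure of noncompactness.

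\begin{lem}\label{lem:fixed}
Let $Y$ be a nonempty closed convex subset of a Banach space and let $F:Y\to Y$ be continuous. Assume that, for some $\theta<1$ and some bounded set $B_*$, every bounded $B\subset Y$ satisfies $\alpha(F(B))\leq\theta\alpha(B)$, and $F^j(B)\subset B_*$ for all large $j$. Then $F$ has a fixed point.
\end{lem}

\begin{proof}
Choose $B_0\subset B_1\subset B_2$, intersections of $Y$ with a closed, an open and a closed ball, such that $B_0\supset B_*\cap Y$ and $B_2\supset F^j(B_1)$ for all $j$. Fix $y_0\in B_0$. Let $C_0=Y$ and let $C_{j+1}$ be the closed convex hull of $F(C_j\cap B_2)\cup\{y_0\}$. These sets decrease and $\alpha(C_j)\to0$. Their intersection $C_\infty$ is compact and convex, it contains $y_0$, and $F(C_\infty\cap B_2)\subset C_\infty$. Horn's theorem applies with $S_i=C_\infty\cap B_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:spreading}}

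The estimates of this section are stated in the generality needed for all three theorems.

\subsection{Decay of pushed solutions}

\begin{lem}\label{lem:bootstrap}
Let $c>c_e^\star$ and let $\veu$ be an admissible entire solution. Suppose that
\[
|\vev|\leq C\upe^{\mu z},\qquad|\vew|\leq C\upe^{\eps z}\qquad\text{for }t\leq0,
\]
for some $\mu\in I_{e,c}$ and $\eps>0$. Then such bounds hold, with other constants, for every $\mu\in I_{e,c}$ and every $\eps\in(0,\min(\eps_0,\mu_e^\star)]$ such that $\beta+c\eps>0$.
\end{lem}

\begin{proof}
Since $\veu$ is bounded, both exponents can be decreased. We may thus assume that $\eps\leq\mu$ and that $\eps$ lies in the stated range.

By \eqref{eq:nonlinear}, $|\cQ\vev|\leq C\upe^{\mu'z}$ for every $\mu'\in[\mu,\mu+\eps]$. If $\mu'\in I_{e,c}$, Duhamel's formula on $[t-T,t]$ and Lemma \ref{lem:linear}(a) give
\[
|\vev|\leq C\upe^{-(\lambda_{\mu e}+c\mu)T}\upe^{\mu z}+C\upe^{\mu'z}\int_0^T\upe^{-(\lambda_{\mu'e}+c\mu')s}\,\mathrm ds.
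\]
Letting $T\to+\infty$ improves $\mu$ to $\mu'$. Any exponent of $I_{e,c}$ is reached in finitely many steps.

We now have $|\cQ'\vew|\leq C\upe^{\eps'z}$ for $0<\eps'\leq\min(2\eps,\mu_e^\star)$. The same argument with Lemma \ref{lem:linear}(c) improves $\eps$ to any such $\eps'$ in the stated range, and we iterate again.
\end{proof}

\subsection{Tails and the position of the front}\label{sec:tails}
We say that a pair of positive exponents $(\mu,\eps)$ is \emph{adapted} to $(e,c)$ if
\[
[\mu,\mu+\eps]\subset I_{e,c},\qquad3\eps<\mu,\qquad2\eps<\eps_0,\qquad\beta+2c\eps>0.
\]
This condition is open in $(e,c)$ and is preserved when $c$ increases. Fix such a pair.

A \emph{tail} is either $\vpsi=\vez$ or a function
\[
\vpsi=\upe^{\nu z}\vphi_{\nu e},\qquad\text{where}\quad\mu-\frac\eps2\leq\nu\leq\mu-\frac\eps4\quad\text{and}\quad\sigma:=\lambda_{\nu e}+c\nu\geq0.
\]
For $\vpsi=\vez$ we set $\sigma=0$ and $\nu=\mu-\eps/2$. In both cases, $\cQ\vpsi=\sigma\vpsi$, $|\vpsi|\leq\upe^{\nu z}$ and $\nu>2\eps$.

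The \emph{driven system} is \eqref{sys} with its first line replaced by
\[
\diag(\cP)\vev=\veL(t,x,\veu)\vev+\sigma\veh,\qquad h_i=\frac{\psi_i}{1+\upe^{\nu z}}\Big(1-\frac{v_i}{b_i}\Big).
\]
It coincides with \eqref{sys} if $\vpsi=\vez$ or $\nu=\mu^\wedge_{e,c}$; the case $\sigma>0$ is needed only in Section \ref{sec:halfline}. The added term is bounded, nonnegative and zero on the face $v_i=b_i$, so admissibility is preserved.

For an admissible solution of the driven system, set $\ver=\vev-\vpsi$. Then
\begin{equation}\label{eq:remainder}
\begin{gathered}
\cQ\ver=(\veL(t,x,\veu)-\veL(t,x,\vez))\vev+\sigma(\veh-\vpsi),\\
|\veh-\vpsi|\leq C\upe^{\nu z}\min(1,\upe^{\nu z}+|\vev|).
\end{gathered}
\end{equation}
The \emph{position of the front} is
\[
X(t)=\inf\big\{\ell\geq0\ \big|\ |\ver(t,\cdot)|\leq\upe^{\mu(z+\ell)}\text{ and }|\vew(t,\cdot)|\leq\upe^{\eps(z+\ell)}\text{ in }\R^n\big\}\in[0,+\infty].
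\]

In the next lemma, the constants are independent of the solution, the tail, the times and $\ell$. They are uniform when $(e,c)$ ranges in a compact set to which $(\mu,\eps)$ is adapted.

\begin{lem}\label{lem:estimates}
Let $\ell\geq0$ and $\zeta=z+\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X(s)\leq\ell$, then on $[s,s+1]$ we have $X\leq\ell+C_0$ and
\begin{equation}\label{eq:sources}
|\cQ\ver|\leq C\min\big(\upe^{\nu\zeta},\upe^{(\mu+\eps/2)\zeta}\big),\qquad|\cQ'\vew|\leq C\min\big(1,\upe^{2\eps\zeta}\big).
\end{equation}
\item There exists $\kappa>0$ such that, if $X\leq\ell$ on $[t-T,t]$, then at time $t$
\begin{equation}\label{eq:improved}
|\ver|\leq C\upe^{\mu\zeta}\big(\upe^{-\kappa T}+\upe^{\eps\zeta/2}\big),\qquad|\vew|\leq C\upe^{\eps\zeta}\big(\upe^{-\kappa T}+\upe^{\eps\zeta}\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) At time $s$ we have $|\vev|\leq C\upe^{\nu\zeta}$. For $\zeta\leq0$ this follows from $|\vev|\leq|\vpsi|+|\ver|$ and $z\leq\zeta$, and for $\zeta\geq0$ it follows from boundedness. The function $\vev$ solves a linear system with bounded coupling and a source bounded by $C\upe^{\nu\zeta}$. By Lemma \ref{lem:linear}(b), the bound persists on $[s,s+1]$.

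In particular $|\vev|\leq C\upe^{\eps\zeta}$ there. Since $\vew$ solves a linear system with bounded coupling and a source bounded by $C|\vev|$, we also get $|\vew|\leq C\upe^{\eps\zeta}$.

By \eqref{eq:nonlinear} and \eqref{eq:remainder}, for $\zeta\leq0$ we obtain $|\cQ\ver|\leq C\upe^{(\nu+\eps)\zeta}$ and $|\cQ'\vew|\leq C\upe^{2\eps\zeta}$. For $\zeta\geq0$ we obtain $|\cQ\ver|\leq C\upe^{\nu\zeta}$ and $|\cQ'\vew|\leq C$. Since $\nu+\eps\geq\mu+\eps/2$, this proves \eqref{eq:sources}. In particular $|\cQ\ver|\leq C\upe^{\mu\zeta}$, so $|\ver|\leq C\upe^{\mu\zeta}$ on $[s,s+1]$ by Duhamel's formula. Hence $X\leq\ell+C_0$.

(b) The bounds \eqref{eq:sources} hold on $[t-T,t]$. Apply Duhamel's formula on this interval, as in Lemma \ref{lem:bootstrap}. Use the exponents $\mu$ and $\eps$ for the initial values, and $\mu+\eps/2$ and $2\eps$ for the sources. The four decay rates in the moving frame are positive because $(\mu,\eps)$ is adapted.
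\end{proof}

\subsection{Compactness and confinement}
The next lemma is the core of the paper.

\begin{lem}\label{lem:blowup}
Let $(\mu,\eps)$ be adapted to $(e,c)$, let $(e_j,c_j)\to(e,c)$ and let $D>0$. Let $\veu_j$ be admissible solutions on $[t_j-T_j,+\infty)$ of driven systems with parameters $(e_j,c_j)$ and arbitrary tails. Assume that
\[
X_j\leq\ell_j\ \text{ on }[t_j-T_j,t_j],\qquad X_j(t_j)>\ell_j-D,\qquad\ell_j,T_j\to+\infty.
\]
Then a subsequence of integer translates of the $\veu_j$ converges locally uniformly to a solution of \eqref{sys} that is pushed at speed $c$ in direction $-e$.
\end{lem}

\begin{proof}
For large $j$, there exists $x_j$ such that, with $\zeta_j=x_j\cdot e_j+c_jt_j+\ell_j$,
\begin{equation}\label{eq:contact}
|\ver_j(t_j,x_j)|>\upe^{\mu(\zeta_j-D)}\qquad\text{or}\qquad|\vew_j(t_j,x_j)|>\upe^{\eps(\zeta_j-D)}.
\end{equation}
Since $T_j\to+\infty$, \eqref{eq:improved} shows that $\zeta_j$ is bounded below. At the same point, $|\vew_j|\leq C$ and $|\ver_j|\leq C+\upe^{\nu_j\zeta_j}$ with $\nu_j\leq\mu-\eps/4$. Hence $\zeta_j$ is also bounded above.

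Choose $(m_j,k_j)\in\Z^{1+n}$ with $(t_j-m_j,x_j-k_j)\in[0,1)^{1+n}$, and translate by $(m_j,k_j)$. In the new variables, $\zeta$ differs from $x\cdot e_j+c_jt$ by a bounded constant. The tails and the driving terms are bounded by $C\upe^{\nu_j(\zeta-\ell_j)}$, so they tend to zero locally uniformly.

A subsequence of the translates therefore converges to an admissible entire solution $\veu$ of \eqref{sys}. It is nonzero by \eqref{eq:contact}. The bound $X_j\leq\ell_j$ yields $|\vev|\leq C\upe^{\mu z}$ and $|\vew|\leq C\upe^{\eps z}$ for $t\leq0$. By Lemma \ref{lem:bootstrap}, $\veu$ is pushed at speed $c$.
\end{proof}

\begin{prop}\label{prop:confinement}
Let $(\mu,\eps)$ be adapted to $(e,c)$, and assume that no solution is pushed at speed $c$ in direction $-e$. Then there exist a neighborhood $\mathcal V$ of $(e,c)$ and constants $\ell_0,T,C_1>0$ with the following property. For all parameters in $\mathcal V$, all tails and all admissible solutions of the driven system on $[s,+\infty)$,
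\begin{equation}\label{eq:dissipative}
X(t)\leq\max\Big(\ell_0,\ X(s)+C_1-\frac{t-s}T\Big)\qquad\text{for all }t\geq s.
\end{equation}
\end{prop}

\begin{proof}
Let $C_0$ be given by Lemma \ref{lem:estimates} in a compact neighborhood of $(e,c)$. By Lemma \ref{lem:blowup} with $D=C_0+1$, argued by contradiction, there exist $\mathcal V$, $\ell_0$ and an integer $T$ such that
\[
\ell\geq\ell_0\ \text{ and }\ X\leq\ell\text{ on }[t-T,t]\quad\Longrightarrow\quad X(t)\leq\ell-C_0-1.
\]
Lemma \ref{lem:estimates}(a) then gives $X\leq\ell-1$ on $[t,t+1]$. Repeating the argument at $t+1,t+2,\dots$, we get $X\leq\ell-1$ on $[t,+\infty)$.

By Lemma \ref{lem:estimates}(a) again, $X\leq X(s)+C_0T$ on $[s,s+T]$. By induction on $j\geq0$,
\[
X\leq\max(\ell_0,X(s)+C_0T-j)\qquad\text{on }[s+jT,+\infty).
\]
This is \eqref{eq:dissipative} with $C_1=C_0T+1$.
\end{proof}

\begin{cor}\label{cor:closed}
Let $\veu_j$ be pushed at speed $c_j$ in direction $-e$, with $c_j\to c>c_e^\star$. Then a subsequence of integer translates converges to a solution pushed at speed $c$.
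\end{cor}

\begin{proof}
Take $\vpsi=\vez$, $\mu=\mu_e^\star$ and $\eps$ such that $(\mu,\eps)$ is adapted to $(e,c)$. By Lemma \ref{lem:bootstrap}, $\ell_j=\sup_{t\leq0}X_j(t)$ is finite for large $j$. By uniqueness for the Cauchy problem, $\veu_j$ does not vanish identically for $t\leq0$. Replacing it by $\veu_j(t,x+k)$, with $k\in\Z^n$ and $k\cdot e$ large, we may therefore assume that $\ell_j\geq j$. Choose $t_j\leq0$ with $X_j(t_j)>\ell_j-1$ and apply Lemma \ref{lem:blowup} with $T_j=j$.
\end{proof}

\subsection{End of the proof}
Let $\mathcal C$ be the set of $c>c_e^\star$ for which a solution pushed at speed $c$ exists. A solution pushed at speed $c$ is also pushed at every speed in $(c_e^\star,c)$, because the bounds concern only $t\leq0$. By Corollary \ref{cor:closed}, $\mathcal C$ is closed in $(c_e^\star,+\infty)$.

The set $\mathcal C$ is bounded. Indeed, let $\veu$ be pushed at speed $c\geq0$ and let $\eps_1=\min(\eps_0,\mu_e^\star)$. Lemma \ref{lem:bootstrap} gives $\|\veu(s,\cdot)\|_{\eps_1e}\leq C\upe^{\eps_1cs}$ for $s\leq0$. Since $\veu$ solves a linear system with bounded coupling, Lemma \ref{lem:linear}(b) gives
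\[
\|\veu(t,\cdot)\|_{\eps_1e}\leq C\upe^{C_2(t-s)+\eps_1cs},
\]
with $C_2$ independent of $\veu$ and $c$. If $\eps_1c>C_2$, letting $s\to-\infty$ yields $\veu\equiv\vez$, which is excluded.

Hence $\mathcal C=(c_e^\star,\hat c]$ for some finite $\hat c\geq c_e^\star$. It remains to prove $c_e^\sharp=\hat c$.

Let $c>c'>\hat c$ and $M,\eps>0$. Since the data are bounded, we may decrease $\eps$ at the cost of increasing $M$, and assume that $(\mu_e^\star,\eps)$ is adapted to $(e,c')$. Proposition \ref{prop:confinement} with $\vpsi=\vez$ gives $|\veu|\leq C\upe^{\eps(x\cdot e+c't)}$ for $t\geq0$, uniformly over $\mathcal D_{M,\eps}$. Thus \eqref{eq:confined} holds at speed $c$, and $c_e^\sharp\leq\hat c$.

If $c<c_e^\star$, then \eqref{eq:confined} fails by Lemma \ref{lem:tube}(a) and (c). Hence $c_e^\sharp\geq c_e^\star$.

Finally, let $c\in\mathcal C$, let $\veu$ be pushed at speed $c$, and pick $(t_0,x_0)$ with $\veu(t_0,x_0)\neq\vez$. Set $z_0=x_0\cdot e+ct_0$. For each integer $m\geq1$, choose $k_m\in\Z^n$ with $k_m\cdot e-cm\in[z_0,z_0+1]$. The solutions $\veu(t-m,x+k_m)$ have initial data in one set $\mathcal D_{M,\eps}$. They take the value $\veu(t_0,x_0)$ at $(t_0+m,x_0-k_m)$, where $z\leq0$. So \eqref{eq:confined} fails at speed $c$, hence at every smaller speed, and $c_e^\sharp\geq\hat c$.\qed

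\section{Proof of Theorem \ref{thm:waves}}

\subsection{The period map in a cylinder}\label{sec:period}
Let $(\mu,\eps)$ be adapted to $(e,c)$ and let $\vpsi\neq\vez$ be a tail. Assume that $G$ contains $\{0\}\times\Gamma_0$, where $\Gamma_0$ is a lattice of rank $n-1$ in $e^\perp$. Assume that $G$ also contains a vector $(\tau,k)$ with $\tau>0$ and $c\tau+k\cdot e=0$. These translations leave $\vpsi$ and the driven system invariant.

Let $\mathcal Y$ be the Banach space of continuous $\Gamma_0$-periodic pairs $y=(\ver,\vew)$ of functions of $x$ for which
\[
\|y\|=\max\bigg(\max_i\sup_x\frac{\upe^{-\mu x\cdot e}|r_i(x)|}{\phi_{\mu e,i}(0,x)},\ \sup_{t\geq0}\upe^{\beta t}\|S'(t,0)\vew\|_{\eps e}\bigg)
\]
is finite. By Lemma \ref{lem:linear}(c), this norm is equivalent to $\max(\|\ver\|_{\mu e},\|\vew\|_{\eps e})$. Thus the position $X(y)$ of the front at time $0$ is a continuous function of $y$, and a set is bounded if and only if $X$ is bounded on it.

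Let $Y\subset\mathcal Y$ be the closed convex set of those $y$ for which $(\vpsi(0,\cdot)+\ver,\vew)$ is admissible at time $0$. It is nonempty, as one sees by taking $\vev=\min(\vpsi(0,\cdot),\veb)$ and $\vew=\vez$. For $y\in Y$, solve the driven system with this initial value and set
\[
\Pi y=(\ver,\vew)(\tau,\cdot+k).
\]
By Lemma \ref{lem:estimates}(a), $\Pi$ maps $Y$ into $Y$ and bounded sets into bounded sets. Moreover $X(\Pi^jy)=X(j\tau)$. A fixed point of $\Pi$ extends to an entire solution, invariant under $\{0\}\times\Gamma_0$ and $(\tau,k)$, for which $X$ is bounded and $\tau$-periodic.

\begin{lem}\label{lem:period}
We have $\Pi=\cT+\cN$, where $\cT$ is linear with $\|\cT\|<1$, and $\cN$ is continuous and maps bounded sets into relatively compact sets.
\end{lem}

\begin{proof}
Let $\cT y=(S(\tau,0)\ver,S'(\tau,0)\vew)(\cdot+k)$. The translation by $k$ multiplies the weights by $\upe^{-c\mu\tau}$ and $\upe^{-c\eps\tau}$. Comparison with $\upe^{\mu x\cdot e-\lambda_{\mu e}t}\vphi_{\mu e}$ for $\ver$, and the definition of the norm for $\vew$, give
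\[
\|\cT\|\leq\max\big(\upe^{-(\lambda_{\mu e}+c\mu)\tau},\upe^{-(\beta+c\eps)\tau}\big)<1.
\]

The difference $\cN=\Pi-\cT$ is the translated Duhamel integral of $(\cQ\ver,\cQ'\vew)$. For $y$ in a bounded set, \eqref{eq:sources} and Lemma \ref{lem:linear} bound its two components by
\[
C\upe^{\mu x\cdot e}\upe^{-\eps|x\cdot e|/4}\qquad\text{and}\qquad C\upe^{\eps x\cdot e}\upe^{-\eps|x\cdot e|}.
\]
They are locally equicontinuous by parabolic estimates, and the cross-section $e^\perp/\Gamma_0$ is compact. Relative compactness follows from the Arzel\`a--Ascoli theorem.

If $y_j\to y$, the corresponding solutions converge locally uniformly, so $\cN y_j\to\cN y$ pointwise. By compactness the convergence holds in $\mathcal Y$.
\end{proof}

\subsection{Arbitrary directions and speeds}
Let $e\in\Sn$ and $c>c_e^\sharp$. Set $\nu=\mu^\wedge_{e,c}$ and $\mu=\nu+\eps/3$, with $\eps$ so small that $(\mu,\eps)$ is adapted to $(e,c)$. By Theorem \ref{thm:spreading}, Proposition \ref{prop:confinement} applies and provides $\mathcal V$ and $\ell_0$.

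Let $\Gamma=\{(m,k)\in\Z^{1+n}\ |\ cm+k\cdot e=0\}$. Its orthogonal complement is a rational subspace containing $(c,e)$. We can therefore choose $(c_j,e_j)\to(c,e)$ in this subspace, with $e_j\in\Sn$ and $(c_j,e_j)$ proportional to a rational vector. The group
\[
\Gamma_j=\{(m,k)\in\Z^{1+n}\ |\ c_jm+k\cdot e_j=0\}
\]
contains $\Gamma$ and has rank $n$. It is generated by $\{0\}\times(\Z^n\cap e_j^\perp)$, which has rank $n-1$, and by one vector $(\tau,k)$ with $\tau>0$.

For large $j$, we have $(e_j,c_j)\in\mathcal V$, and the exponent $\nu_j=\mu^\wedge_{e_j,c_j}$ defines a tail $\vpsi_j$ with $\sigma=0$. By \eqref{eq:dissipative}, the iterates of the period map send each bounded set eventually into $\{X\leq\ell_0\}$. Lemmas \ref{lem:period} and \ref{lem:fixed} give a fixed point, hence a $\Gamma_j$-invariant admissible entire solution $\veu_j$ of \eqref{sys}. Since $X_j$ is bounded, \eqref{eq:dissipative} with $s\to-\infty$ gives $X_j\leq\ell_0$ at all times.

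The tails $\vpsi_j$ converge locally uniformly to $\upe^{\nu z}\vphi_{\nu e}$. A subsequence of the $\veu_j$ therefore converges to a $\Gamma$-invariant admissible entire solution satisfying \eqref{eq:slow}. By \eqref{eq:slow}, it is a wave and $\inf_{z=z_0}|\vev|>0$ for all sufficiently negative $z_0$. It is invasive by Lemma \ref{lem:positivity}.

\subsection{Upstream positivity}
The following proposition completes the proof of Theorem \ref{thm:waves}.

\begin{prop}\label{prop:upstream}
Let $\veu$ be an invasive wave in direction $-e$ with speed $c$. Then $c\geq c_e^\star$, and $\veu$ does not converge uniformly to $\vez$ as $z\to+\infty$. If \assR{} holds and $\inf_{z=z_0}|\vev|>0$ for some $z_0$, then $\veu$ is persistent.
\end{prop}

\begin{proof}
If $c<c_e^\star$, Lemma \ref{lem:tube}(a) provides a tube along which $z\to-\infty$ as $t\to+\infty$. Then $\veu\to\vez$ in this tube, contradicting Lemma \ref{lem:tube}(c). So $c\geq c_e^\star$. Now fix a growth velocity $\omega$, with the associated $R,\eta,\rho,\vvar$. Along its tube $z\to+\infty$, and Lemma \ref{lem:tube}(c) gives the second claim.

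Under the additional assumptions, we claim that there exists $\kappa>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\min_iv_i>\kappa$ on the slab $\{|z-z_0|\leq R+\sqrt n\}$;
\item $|\veu|\leq\eta$ at every point where $\min_iv_i\leq\kappa$.
\end{enumerate}
Indeed, consider points where $\min_iv_i\to0$. By Lemma \ref{lem:positivity}, the integer translates centered near these points converge, up to extraction, to an entire solution with $\vev\equiv\vez$. If the points lie in the slab, this contradicts $\inf_{z=z_0}|\vev|>0$, which proves (i). In any case the limit is $\vez$ by \assR, which proves (ii).

Let $(t_1,x_1)$ be a point where $z\geq z_0$. Translate the tube and $\vvar$ by $k\in\Z^n$ such that $|x_1-k-\omega t_1|\leq\sqrt n$. Since $\omega\cdot e+c>0$, the section of this tube at some time $t_0\leq t_1$ lies in the slab. Hence $\vev\gg\kappa\vvar$ on that section, and also on the lateral boundary.

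Suppose that $v_i=\kappa\varphi_i$ somewhere, for a first time after $t_0$. At that point $\cP_i(v_i-\kappa\varphi_i)\leq0$, and $|\veu|\leq\eta$ by (ii). But \ref{A3} and Lemma \ref{lem:tube}(b) give
\[
\cP_i(v_i-\kappa\varphi_i)\geq\big(\veL(t,x,\veu)(\vev-\kappa\vvar)\big)_i+\kappa\rho\varphi_i>0,
\]
a contradiction. Thus $\vev\geq\kappa\vvar$ at $(t_1,x_1)$. The components of $\vvar$ have a positive lower bound within distance $\sqrt n$ of the axis of the tube, so $\veu$ is persistent.
\end{proof}

\section{Proof of Theorem \ref{thm:halfline}}\label{sec:halfline}

In this section $G=\R\times\Z^n$ or $G=\R^{1+n}$, and $c_e^\star>0$.

\subsection{A feedback on the speed}

\begin{prop}\label{prop:alternative}
Let $c>c_e^\star$. In direction $-e$, there exists either a $G$-pulsating wave with speed $c$ satisfying \eqref{eq:slow}, or a pushed $G$-pulsating wave with some speed $c'\geq c$.
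\end{prop}

\begin{proof}
Set $\mu=\mu^\wedge_{e,c}+\eps/3$, with $\eps$ so small that $(\mu,\eps)$ is adapted to $(e,c)$. Fix $\bar c>\max(c,c_e^\sharp)$. Let $\mathcal V$ and $\ell_0$ be given by Proposition \ref{prop:confinement} at $(e,\bar c)$.

Choose unit vectors $e_j\to e$ proportional to integer vectors. Let $\Lambda_j=\Z^n$ if $G=\R\times\Z^n$, and $\Lambda_j=\frac1{j!}\Z^n$ if $G=\R^{1+n}$. Write $\Lambda_j=\Gamma_0\oplus\Z k$, with $\Gamma_0=\Lambda_j\cap e_j^\perp$ and $k\cdot e_j<0$. Let $\nu_j=\mu^\wedge_{e_j,c}$, and take $j$ large.

For each $c'\in[c,\bar c]$, the pair $(\mu,\eps)$ is adapted to $(e_j,c')$, and
\[
\vpsi=\upe^{\nu_j(x\cdot e_j+c't)}\vphi_{\nu_je_j}
\]
is a tail, with $\sigma=(c'-c)\nu_j\geq0$. Since the medium is time-independent, Section \ref{sec:period} applies with $\tau=-k\cdot e_j/c'>0$. It gives period maps $\Pi_{c'}=\cT_{c'}+\cN_{c'}$. The space $\mathcal Y$, its norm, the set $Y$ and the function $X$ on $Y$ do not depend on $c'$.

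The proof of Lemma \ref{lem:period} is uniform in $c'$. Hence $\theta=\sup_{c'}\|\cT_{c'}\|<1$, and $(c',y)\mapsto\cN_{c'}y$ is continuous and maps bounded sets into relatively compact sets. Moreover, $c'\mapsto\cT_{c'}$ is continuous in operator norm, by the interior estimates on the time derivatives of $S(t,0)\ver$ and $S'(t,0)\vew$.

Let $\chi:[0,+\infty)\to[c,\bar c]$ be continuous, equal to $c$ on $[0,\ell_0+j]$ and to $\bar c$ on $[\ell_0+j+1,+\infty)$. Define
\[
F:Y\to Y,\qquad F(y)=\Pi_{\chi(X(y))}\,y.
\]
This map is continuous. For bounded $B\subset Y$, the compactness of the family $(\cT_{c'})$ gives
\[
\alpha(F(B))\leq\alpha\Big(\bigcup_{c'}\cT_{c'}B\Big)\leq\theta\alpha(B).
\]
Outside $B_1=\{X\leq\ell_0+j+1\}$, we have $F=\Pi_{\bar c}$. Since $(e_j,\bar c)\in\mathcal V$, \eqref{eq:dissipative} shows that all orbits of $F$ starting in a bounded set enter $B_1$ within a bounded number of steps. It also shows that
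\[
B_*=B_1\cup\bigcup_{i\geq0}\Pi_{\bar c}^i(F(B_1))
\]
is bounded. Clearly $F(B_*)\subset B_*$. By Lemma \ref{lem:fixed}, $F$ has a fixed point $y_j$.

Let $c_j=\chi(X(y_j))$. The fixed point extends to an entire solution $\veu_j$ of the driven system with speed $c_j$, such that
\begin{equation}\label{eq:symmetry}
\veu_j\Big(t-\frac{k'\cdot e_j}{c_j},\,x+k'\Big)=\veu_j(t,x)\qquad\text{for all }k'\in\Lambda_j.
\end{equation}
The number $\ell_j=\sup_tX_j(t)$ is finite. By the choice of $\chi$, either $c_j=c$ or $\ell_j\geq j$.

Suppose that $\ell_j$ is bounded along a subsequence. Then eventually $c_j=c$, so $\sigma=0$ and $\veu_j$ solves \eqref{sys}. A further subsequence converges to an admissible entire solution satisfying \eqref{eq:slow}.

Otherwise $\ell_j\to+\infty$ and, up to extraction, $c_j\to c'\in[c,\bar c]$. Choose $t_j$ with $X_j(t_j)>\ell_j-1$. By Lemma \ref{lem:blowup}, a subsequence of integer translates converges to a solution of \eqref{sys} pushed at speed $c'$.

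In both cases \eqref{eq:symmetry} passes to the limit for every $k'\in\bigcup_j\Lambda_j$. This union is $\Z^n$ when $G=\R\times\Z^n$, and it is dense in $\R^n$ when $G=\R^{1+n}$. The limit therefore has the invariance of a $G$-pulsating wave. In the second case, this invariance extends the exponential bounds from $t\leq0$ to all times. So in both cases the limit is a $G$-pulsating wave.
\end{proof}

\subsection{The critical wave}
Let $\Sigma$ be the set of speeds of pushed $G$-pulsating waves in direction $-e$. By Theorem \ref{thm:spreading}, $\Sigma\subset(c_e^\star,c_e^\sharp]$. By Corollary \ref{cor:closed} and the last paragraph of the preceding proof, $\Sigma$ is closed in $(c_e^\star,+\infty)$. We can thus define
\[
c_e^\flat=\max\big(\{c_e^\star\}\cup\Sigma\big)\in[c_e^\star,c_e^\sharp].
\]
Assertion (1) follows from Proposition \ref{prop:alternative} and Lemma \ref{lem:positivity}. If $c_e^\flat>c_e^\star$, assertions (2) and (3) hold by definition.

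Suppose $c_e^\flat=c_e^\star$, and let $\veu_j$ be $G$-pulsating waves with speeds $c_j\downarrow c_e^\star$. By Lemma \ref{lem:small}, $\sup|\veu_j|>\eta_0$. After a translation in time, we may assume that $|\veu_j|\leq\eta_0$ on $\{x\cdot e+c_jt\leq0\}$, and that $|\veu_j(t_j,x_j)|>\eta_0$ at a point where $0\leq x_j\cdot e+c_jt_j\leq1$. By invariance, we may take $x_j\in[0,1)^n$. Then $t_j$ is bounded, because $c_j\geq c_e^\star>0$.

A subsequence converges to an admissible entire solution $\veu\not\equiv\vez$. It has the invariance of a $G$-pulsating wave with speed $c_e^\star$, and $|\veu|\leq\eta_0$ on $\{z\leq0\}$. If $\veu$ did not tend uniformly to $\vez$ as $z\to-\infty$, integer translates of $\veu$ would converge to a nonzero entire solution bounded by $\eta_0$. Lemma \ref{lem:small} excludes this. Hence $\veu$ is a wave, which proves (2).

Finally, assume \assR. Every wave is then invasive, by Lemma \ref{lem:positivity}. For a $G$-pulsating wave with positive speed, the hyperplane $\{z=0\}$ is compact modulo the translations that leave the wave invariant. Thus $\inf_{z=0}|\vev|>0$, and the wave is persistent by Proposition \ref{prop:upstream}.\qed

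\section{Proof of Proposition \ref{prop:example}}

Let $n=1$ and $e=1$. Let $\chi:\R^2\to[0,1]$ be smooth, equal to $1$ on $\{v\geq0.9,\ w_1\leq0.1\}$ and to $0$ on $\{v\leq1/2\}\cup\{w_1\geq v/4\}$. For $d,K>0$, consider
\[
\begin{dcases}
\partial_tv=\partial_{xx}v+v(1-v),\\
\partial_tw_1=d\,\partial_{xx}w_1+\tfrac{100}d(v-w_1),\\
\partial_tw_2=\partial_{xx}w_2+K(1-w_2)\big(w_2(w_2-\tfrac14)+\chi(v,w_1)\big).
\end{dcases}
\]
Assumptions \ref{A1}--\ref{A4} hold with $\cK=[0,1]^3$ and $\veu^\circ=\vez$, and $c_e^\star=2$.

Let $(V,W_1,W_2)(z)$ be an invasive planar wave with speed $c\geq2$. Then $V$ is the increasing Fisher--KPP profile with speed $c$, which is unique up to translation. The bounded solution of the second equation is $W_1=g*V$. Here, with $s=\sqrt{c^2+400}$, $g$ is the probability density
\[
g(z)=\frac{100}{sd}\exp\Big(\frac{cz-s|z|}{2d}\Big),\qquad\text{and}\qquad\vartheta(c):=\int_{-\infty}^0g=\frac12\Big(1-\frac cs\Big).
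\]

Since $V$ is increasing, $g*V\geq\vartheta(c)V$. We have $\vartheta(2)>1/4$, so for $c=2$ we get $\chi(V,g*V)\equiv0$. Hence $(V,g*V,0)$ is an invasive wave with speed $2$, for all $d$ and $K$. By Theorem \ref{thm:halfline}, invasive waves also exist for all large speeds.

Now let $c=100$, so that $\vartheta(c)<0.01$. Fix the translate of $V$ and an interval $J$ of length $1$ on which $V\geq0.9$. As $d\to+\infty$, we have $\sup g\to0$, so $g*V\to\vartheta(c)$ locally uniformly. Fix $d$ such that $W_1\leq0.1$ on $J$. Then $\chi(V,W_1)=1$ on $J$, and
\[
-W_2''+100W_2'\geq\tfrac K2(1-W_2)\qquad\text{on }J.
\]
Comparing $1-W_2$ with a sum of two exponentials shows that $W_2\geq1/2$ on the middle half of $J$, provided $K$ is large.

The function $W_2(x+100t)$ is a super-solution of the bistable equation
\[
\partial_tw=\partial_{xx}w+Kw(1-w)(w-\tfrac14).
\]
In the variables $(Kt,\sqrt Kx)$, its initial value is at least $1/2$ on an interval of length $\sqrt K/2$. By \cite{FM}, a solution of the rescaled equation with such a datum on a sufficiently long interval invades in both directions at the bistable speed $1/\sqrt8$. For large $K$, the invasion speed in the original variables is $\sqrt{K/8}>100$, which contradicts $W_2(-\infty)=0$.

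For these $d$ and $K$, there is no invasive planar wave with speed $100$, although there is one with speed $2$ and one with every large speed.\qed

\end{document}
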